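\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{hypothesis*}{Hypothesis $\mathrm H(\alpha,\gamma)$}
\numberwithin{equation}{section}

\newcommand{\Pg}{\mathbf P}
\newcommand{\Eg}{\mathbf E}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Kc}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\cin}{c^{\rm in}}
\newcommand{\cinn}{c^{{\rm in},n}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\begin{document}

\title{\Large\bfseries The Becker-D\"oring process: sharp conditions and optimal rates for pathwise convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which moment of the initial state is needed for the stochastic Becker-D\"oring process to converge to the Becker-D\"oring equations. For coagulation rates $O(i^\alpha)$, $\alpha\le1$, and arbitrary fragmentation rates, the critical order is $1+\alpha/2$. For rates that are one-sided Lipschitz up to an error $O(i^\gamma)$, it is $\max(1,\gamma+\alpha/2)$. At or above this order we prove pathwise convergence in the mass norm, and we obtain the optimal rate when monomers are present initially. Below it, the equations can have two mass-conserving solutions with the same initial state, and the law of large numbers can fail.

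\medskip
\noindent\textbf{Keywords}: Becker-D\"oring; law of large numbers; rate of convergence; non-uniqueness; Hellinger distance.

\noindent\textbf{AMS MSC 2020}: 60J27; 60F99; 34A12; 82C22.
\end{abstract}

\section{Introduction}

This paper concerns the large-volume limit of the Becker-D\"oring model of nucleation, surveyed in \cite{HY17}. A cluster $C_i$ of $i$ particles can only capture or release a single particle, called a monomer:
\[
C_1+C_i\xrightleftharpoons[b_{i+1}]{a_i}C_{i+1},\qquad i\ge1 .
\]
With $n$ particles these reactions define a Markov chain, the \emph{stochastic Becker-D\"oring} (SBD) process. For concentrations, mass action gives the \emph{deterministic Becker-D\"oring} (DBD) equations. Convergence of the former to the latter was studied by compactness in \cite{Jeon}, and Sun \cite{Sun} proved a central limit theorem for bounded rates. The closest result to ours is due to Hingant and Yvinec \cite[Theorem 2.1]{HY}. They prove pathwise convergence in the mass norm, without a rate, for all initial states of finite mass, provided that
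\begin{equation}\label{LM}
a_{i+1}-a_i\le K,\qquad b_i-b_{i+1}\le K .
\end{equation}
This is the condition under which Lauren\c cot and Mischler \cite{LM} proved uniqueness for the DBD equations. Existence only requires $a_i=O(i)$. In that generality uniqueness is known for data with a finite second moment, by Ball, Carr and Penrose \cite{BCP}, whose Theorem 3.6 is a weighted form of this statement. See \cite{Loin,Scholten} for recent results of the same type on related models.

\medskip
One would like the law of large numbers to hold under the existence hypotheses alone. We show that it does not, and we find the exact moment that is needed. Our convergence theorem contains the theorem of \cite{HY} and the uniqueness theorem of \cite{LM}, and it lowers the second moment of \cite{BCP} to a moment of order $3/2$. We also obtain the optimal rate of convergence. Below the critical moment we construct two solutions with the same initial state, for instance with $a_i=i$ and $i\le b_i\le2i$. To our knowledge, no example of non-uniqueness for the DBD equations was known.

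\medskip
The proofs view clusters as birth and death chains driven by the monomer concentration. If this concentration changes by $\veps$, the law of a cluster of size $i$ moves by $O(\veps\sqrt{a_i})$ in Hellinger distance, whereas a direct coupling only gives $O(\veps a_i)$. Several of our tools come from elsewhere. The monotone coupling is the probabilistic form of the comparison of tails used in \cite{LM,CEL}. Jourdain \cite{Jourdain} used a probabilistic representation to prove uniqueness for coagulation-fragmentation equations. Girsanov bounds are familiar in mean-field limits of diffusions \cite{Jabir,Lacker}, and we use Marton's coupling \cite{Marton}. The idea of an infinite cascade whose levels are alternately switched on and off comes from Norris's example of non-uniqueness for Smoluchowski's equation \cite{Norris}. His mechanism uses coagulation between large clusters, which is not available here.

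\section{Preliminaries and main results}

The rate constants $(a_i)_{i\ge1}$ and $(b_i)_{i\ge2}$ are non-negative. With $J_i(c)=a_ic_1c_i-b_{i+1}c_{i+1}$, the DBD equations are
\begin{equation}\label{BD}
\frac{dc_1}{dt}=-J_1(c)-\sum_{i\ge1}J_i(c),\qquad \frac{dc_i}{dt}=J_{i-1}(c)-J_i(c),\quad i\ge2 .
\end{equation}
Let $X$ be the space of sequences with $\|c\|=\sum_i i|c_i|<\infty$, let $X^+$ be its positive cone, and put $\Mc_p(c)=\sum_i i^pc_i$. A \emph{solution} is a locally bounded map $c:[0,\infty)\to X^+$ with continuous components, such that $\sum_ia_ic_i$ and $\sum_ib_ic_i$ are locally integrable and \eqref{BD} holds in integrated form. We use two facts from \cite[Corollaries 2.3 and 2.6]{BCP}. If $a_i=O(i)$, a solution exists for every $\cin\in X^+$. Every solution conserves the mass $\rho=\|\cin\|$.

Given $\rho>0$ and $n\ge1$, set $h=\rho/n$. Let $\Ec^n_\rho$ be the set of $c\in X^+$ of mass $\rho$ whose components are integer multiples of $h$. Write $(e_i)$ for the canonical basis and $\Delta_i=e_{i+1}-e_i-e_1$. The SBD process $c^n$ is the Markov chain on $\Ec^n_\rho$ with transitions
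\[
c\to c+h\Delta_i\ \text{ at rate }h^{-1}a_ic_1(c_i-h\one_{i=1}),\qquad
c\to c-h\Delta_i\ \text{ at rate }h^{-1}b_{i+1}c_{i+1}.
\]
Its initial state $\cinn$ is always deterministic. Any $\cin$ of mass $\rho$ is the limit in $X$ of its \emph{rounded approximations}. These are obtained by rounding $\cin_i$ down to a multiple of $h$ for $i\ge2$ and turning the remaining mass into monomers.

Let $0\le\alpha\le1$ and $\frac12\le\gamma\le1$.

\begin{hypothesis*}
There is $K$ such that $a_i\le Ki^\alpha$ for all $i$. If $\gamma<1$, we also require
\begin{equation}\label{H}
a_j-a_i\le K(j-i+j^\gamma),\qquad b_i-b_j\le K(j-i+j^\gamma),\qquad 2\le i<j .
\end{equation}
If $\gamma=1$, the fragmentation rates are arbitrary.
\end{hypothesis*}

The critical order is
\[
p_*=\max\big(1,\ \gamma+\tfrac\alpha2\big).
\]

\begin{theorem}\label{thm:LLN}
Assume $\mathrm H(\alpha,\gamma)$. Let $\cin\in X^+$ have mass $\rho>0$ and $\Mc_{p_*}(\cin)<\infty$. Then the DBD equations have exactly one solution $c$ with $c(0)=\cin$. If $\cinn\in\Ec^n_\rho$ and $\|\cinn-\cin\|\to0$, then for all $T>0$
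\begin{equation}\label{LLN}
\lim_{n\to\infty}\Eg\sup_{t\le T}\|c^n(t)-c(t)\|=0 .
\end{equation}
\end{theorem}

Condition \eqref{LM} implies $\mathrm H(1,\frac12)$, for which $p_*=1$. Finite mass is therefore still enough if the rates in \eqref{LM} are perturbed by arbitrary terms $O(\sqrt i)$. It is also enough for all rates with $a_i+b_i=O(i^{2/3})$, since these satisfy $\mathrm H(\frac23,\frac23)$. The existence hypothesis $a_i=O(i)$ is $\mathrm H(1,1)$, for which $p_*=\frac32$.

\medskip
We next quantify \eqref{LLN}. For $p>1$ and $n\ge2$, let
\[
r_p(n)=\begin{cases}n^{-(p-1)/(p+1)},&p<3,\\ n^{-1/2}(\ln n)^{1/2},&p=3,\\ n^{-1/2},&p>3,\end{cases}
\qquad\qquad \kappa=\min\Big(1,\frac{2(p-1)}{\alpha}\Big),
\]
with $\kappa=1$ if $\alpha=0$.

\begin{theorem}\label{thm:rate}
Assume $\mathrm H(\alpha,\gamma)$, and let $p\ge p_*$ with $p>1$.
\begin{enumerate}
\item Let $\cin\in X^+$ have mass $\rho$ and $\cin_1\ge\delta>0$, and let $\cinn\in\Ec^n_\rho$. Suppose that $\Mc_p(\cin)$ and $\Mc_p(\cinn)$ are at most $\bar M$. Then
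\[
\Eg\sup_{t\le T}\|c^n(t)-c(t)\|\le C\big(r_p(n)+\|\cinn-\cin\|^\kappa\big),
\]
where $C$ depends only on $K,b_2,\alpha,\gamma,p,\rho,\delta,\bar M$ and $T$.
\item The rate $r_p(n)$ is optimal. For $a_i\equiv0$, $b_i\equiv1$ and all large $n$, there is $\cin=\cinn\in\Ec^n_\rho$ with $\cin_1\ge\rho/2$ and $\Mc_p(\cin)\le2\rho$ such that $\Eg\|c^n(T)-c(T)\|\ge C^{-1}r_p(n)$.
\end{enumerate}
\end{theorem}

In particular, for a system started from monomers only, the error is $O(n^{-1/2})$ whenever $a_i=O(i)$, whatever the fragmentation rates. Our last result shows that $p_*$ cannot be lowered, for any $(\alpha,\gamma)$ with $p_*>1$.

\begin{theorem}\label{thm:non}
Let $1\le p<\gamma+\alpha/2$. There exist rates
\[
a_i=i^\alpha,\qquad i^\alpha\le b_i\le i^\alpha+i^\gamma,
\]
which therefore satisfy $\mathrm H(\alpha,\gamma)$, and $\cin\in X^+$ with $\Mc_p(\cin)<\infty$, such that the following hold.
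\begin{enumerate}
\item The DBD equations have two solutions $c$ and $\tilde c$ starting from $\cin$ which coincide on no interval $[0,T]$, $T>0$.
\item There are $\cinn\in\Ec^n_\rho$, with $\|\cinn-\cin\|\to0$ and $\sup_n\Mc_p(\cinn)<\infty$, such that $c^n$ converges in the sense of \eqref{LLN} to $c$ along even $n$ and to $\tilde c$ along odd $n$.
\end{enumerate}
\end{theorem}

\section{Pathwise convergence}\label{sec:LLN}

We prove Theorem \ref{thm:LLN}. Fix $T$, assume $\mathrm H(\alpha,\gamma)$, and let $c$ be any solution starting from $\cin$. Write $u=c_1$, $u^n=c_1^n$ and $\eta_n=\|\cinn-\cin\|$. In this section, constants $C$ depend only on $K,b_2,\alpha,\gamma,T$ and $\rho$, locally uniformly in $\rho>0$. Constants $C_q$ also depend on $q\ge2$.

\subsection{Independent clusters}

A \emph{control} is a measurable function $v:[0,T]\to[0,2\rho]$. A \emph{cluster driven by $v$} is a Markov chain $\xi$ on $\{0,2,3,\dots\}$. From $i\ge2$ it jumps to $i+1$ at rate $a_iv(t)$, and to the next lower state at rate $b_i$. The state $0$ is absorbing.

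We group clusters into \emph{units}. A unit of type $x\ge2$ is a single cluster of initial size $x$. A unit of type $1$ is initially empty and receives new clusters of size $2$ at rate $a_1v(t)^2/\rho$. The state of a unit is $Y(t)=(Y_i(t))_{i\ge2}$, where $Y_i$ counts its clusters of size $i$. Its mass is $\|Y(t)\|$. We write $Y^{x,v}$ to display the type and the control.

All controls can be realised on one probability space. For each size $i$, give each cluster a Poisson measure of intensity $a_i\,dt\,dz$ on $\mathbb R_+^2$ and a Poisson process of rate $b_i$, all independent. While it has size $i$, the cluster grows at the atoms $(t,z)$ of the former with $z\le v(t)$, and it shrinks at the times of the latter. The potential clusters of a unit of type $1$ are the atoms $(t,z)$ of a Poisson measure of intensity $(a_1/\rho)\,dt\,dz$. Such a cluster is created at time $t$ if $z\le v(t)^2$, and it has size $0$ as long as it has not been created.

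Two versions of a cluster cannot cross without meeting. Hence the construction is \emph{monotone}: if $v\le v'$ on $[0,t]$, every cluster is at least as large under $v'$ as under $v$ on $[0,t]$. The construction and its monotonicity extend to predictable random controls, and to nucleation thresholds other than $v^2$, provided that the thresholds are ordered too.

Let $S$ be the type $x$ of a unit plus the total mass it gains during $[0,T]$. The mass of the unit never exceeds $S$, and the unit never has more than $S/x$ clusters. Its number of jumps and the total variation of its mass are at most $2S$. The running value of $S$ increases by $1$ at rate at most $2\rho KS$, and by $2$ at a bounded rate. Gr\"onwall's lemma therefore gives, also for random controls,
\begin{equation}\label{mom}
\|S\|_{L^q}\le C_qx,\qquad \Big\|\sup_{t\le T}\sum_ia_iY_i(t)\Big\|_{L^q}\le K\|S^{1+\alpha}/x\|_{L^q}\le C_qx^\alpha .
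\end{equation}

Put $\omega_1=\rho$, $\omega_x=\cin_x$ for $x\ge2$, and $M^v(t)=\sum_{x\ge1}\omega_x\Eg\|Y^{x,v}(t)\|$.

\begin{lemma}\label{lem:rep}
We have $(c_i(t))_{i\ge2}=\sum_{x\ge1}\omega_x\Eg Y^{x,u}(t)$. In particular $u=\rho-M^u$.
\end{lemma}

\begin{proof}
Call the right-hand side $\bar c$. It solves the equations \eqref{BD} for $i\ge2$ with $c_1=u$ prescribed, and these equations are linear. Moreover $\int_0^T\sum_ib_i\bar c_i\le\sum_x\omega_x\Eg S<\infty$. The difference $d=c-\bar c$ vanishes at time $0$ and satisfies
\[
\sum_{i=2}^N|d_i(t)|\le\int_0^tb_{N+1}|d_{N+1}|\,ds .
\]
The right-hand side is the general term of a convergent series, so $d=0$. The last claim is conservation of mass.
\end{proof}

To represent the SBD process, take $n$ units of type $1$ and $\cinn_x/h$ units of each type $x\ge2$, with independent Poisson inputs. Label them by $k$, with types $x_k$. Drive them by the control $u^n(t-)$, with nucleation threshold $u^n(t-)(u^n(t-)-h)$, where $u^n=\rho-h\sum_k\|Y^n_k\|$ and $Y_k^n$ is the state of unit $k$. Then $c^n=(u^n,h\sum_kY^n_k)$ is the SBD process.

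The same inputs with a deterministic control $v$ give independent units $Y_k^v$. By \eqref{mom},
\begin{equation}\label{bias}
\sup_{t\le T}\Big\|h\sum_k\Eg Y_k^v(t)-\sum_x\omega_x\Eg Y^{x,v}(t)\Big\|\le C_0\eta_n .
\end{equation}

Finally we record how \eqref{H} is used. Set $a_0=\beta_0=0$, $\beta_2=2b_2$ and $\beta_i=b_i$ for $i\ge3$. The drift of a cluster is then $v(t)a_\xi-\beta_\xi$. If $\gamma<1$, the pair $(a,\beta)$ satisfies \eqref{H} on $\{0,2,3,\dots\}$ after enlarging $K$. The sequences
\[
\bar a_j=\min_{i\le j}\{a_i+K(j-i)\},\qquad \bar\beta_j=\max_{i\le j}\{\beta_i-K(j-i)\}
\]
are within $Kj^\gamma$ of $a_j$ and $\beta_j$. For $z\in[0,2\rho]$, setting $\chi_z=z\bar a-\bar\beta$ therefore gives
\begin{equation}\label{dec}
za_j-\beta_j=\chi_z(j)+\psi_z(j),\qquad \chi_z(j)-\chi_z(i)\le C(j-i)\ \ (i\le j),\qquad |\psi_z(j)|\le Cj^\gamma .
\end{equation}

\subsection{Response and fluctuation estimates}

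The critical order enters through the next estimate.

\begin{proposition}\label{prop:resp}
There are non-decreasing functions $\Gamma_x\le Cx^{p_*}$ on $[0,T]$, with $\Gamma_x(0+)=0$, such that for all controls $v,v'$
\[
\big|\Eg\|Y^{x,v}(t)\|-\Eg\|Y^{x,v'}(t)\|\big|\le\Gamma_x(t)\,y(t)^{1/2},\qquad y(t)=\int_0^t(\sqrt v-\sqrt{v'})^2ds .
\]
\end{proposition}

\begin{proof}
Note that $(v-v')^2\le8\rho(\sqrt v-\sqrt{v'})^2$. Apply Lemma \ref{lem:hell}, and \eqref{mom} for the control $\sqrt{vv'}$. The laws of the two paths on $[0,t]$ are then at Hellinger distance at most $Cx^{\alpha/2}y(t)^{1/2}$. So for any functional $f$ of the path on $[0,t]$, by \eqref{CS},
\begin{equation}\label{hell}
|\Eg f(Y^{x,v})-\Eg f(Y^{x,v'})|\le Cx^{\alpha/2}y(t)^{1/2}\big(\|f(Y^{x,v})\|_{L^2}+\|f(Y^{x,v'})\|_{L^2}\big).
\end{equation}

Suppose first that $\gamma=1$ or $x=1$, and take $f=\|Y(t)\|-\|Y(0)\|$. Then $|f|\le S$, and $f=0$ unless a jump occurs before $t$. Such a jump has probability at most $C(x+b_x)t$, where $b_1:=0$. Hence we can take $\Gamma_x(t)=Cx^{1+\alpha/2}\min(1,(x+b_x)t)^{1/4}$.

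Now let $\gamma<1$ and $x\ge2$. By monotonicity we may replace $v,v'$ by $v\wedge v'$ and $v\vee v'$, which leaves $y$ unchanged. The two clusters then satisfy $\xi\le\xi'$. Put $D=\Eg(\xi'-\xi)$. By \eqref{dec},
\[
D(t)\le\int_0^t\Big((v'-v)\,\Eg a_{\xi'_s}+CD(s)+\Eg\psi_{v(s)}(\xi'_s)-\Eg\psi_{v(s)}(\xi_s)\Big)ds .
\]
The first term contributes at most $Cx\sqrt t\,y(t)^{1/2}$. By \eqref{hell}, the last two terms together are at most $Cx^{\gamma+\alpha/2}y(s)^{1/2}$. Gr\"onwall's lemma gives the claim with $\Gamma_x(t)=Cx^{p_*}\sqrt t$.
\end{proof}

Let $\Gamma=\sum_x\omega_x\Gamma_x$. Then $\Gamma(T)\le C\Mc_{p_*}(\cin)$, and $\Gamma(0+)=0$ by dominated convergence. Moreover
\begin{equation}\label{resp}
|M^v(t)-M^{v'}(t)|\le\Gamma(t)\,y(t)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:fluct}
Let $Y_1,\dots,Y_m$ be independent units of types $x_k$, driven by a deterministic control.
\begin{enumerate}
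\item We have $\big\|\sup_{t\le T}\big|\sum_k(\|Y_k(t)\|-\Eg\|Y_k(t)\|)\big|\big\|_{L^q}\le C_q\big(\sum_kx_k^{1+\gamma}\big)^{1/2}$.
\item If all $x_k$ lie in $[R,2R)$, then $\Eg\sup_{t\le T}\big\|\sum_k(Y_k(t)-\Eg Y_k(t))\big\|\le C\min(Rm,R^{3/2}m^{1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point 1. Let $Y'_k$ be independent copies. Put $D_k=\|Y_k\|-\|Y'_k\|$, $D_k^*=\sup_t|D_k(t)|$ and $\hat S_k=S_k+S'_k$. We claim that $\|D^*_k\|_{L^q}\le C_qx_k^\gamma$. This follows from \eqref{mom} if $\gamma=1$ or $x_k=1$.

In the remaining case, drop the index $k$ and let $N$ be the martingale part of $D=\xi-\xi'$. Its quadratic variation is at most $8\hat S$. By the Burkholder--Davis--Gundy inequality, $N^*=\sup_t|N_t|$ has $L^q$ norm at most $C_qx^{1/2}\le C_qx^\gamma$. Suppose that $D(t)>0$. At the last time before $t$ at which $D$ became positive, its value was at most $2$. Since that time its drift has been at most $CD+C\hat S^\gamma$, by \eqref{dec}. The case $D(t)<0$ is symmetric. Thus
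\[
|D(t)|\le2+2N^*+C\hat S^\gamma+C\int_0^t|D(s)|\,ds ,
\]
and Gr\"onwall's lemma proves the claim.

Now symmetrise with \eqref{sym} and condition on the paths. We have $D_k^*\le\hat S_k$, and $(D_k(t)-D_k(s))^2$ is at most $2D^*_k$ times the variation of $D_k$ on $(s,t]$. So Lemma \ref{lem:gauss} applies with $|\Theta|=1$ and $B+V(T)\le5\sum_kD_k^*\hat S_k$. Since $\|D^*_k\hat S_k\|_{L^{q/2}}\le C_qx_k^{1+\gamma}$, Point 1 follows.

Point 2. The bound $CRm$ follows from \eqref{mom}. For the other bound, split the sizes into dyadic blocks $I=[R',2R')$. On such a block,
\[
\sum_{i\in I}i|y_i|\le2R'\max_{\zeta\in\{\pm1\}^I}\sum_{i\in I}\zeta_iy_i .
\]
The function $f_k(t,\zeta)=\sum_{i\in I}\zeta_iY_{k,i}(t)$ vanishes unless $S_k\ge R'$. It is bounded by $S_k/R$, and it changes by at most $2$ at each of at most $2S_k$ jumps. After symmetrisation, Lemma \ref{lem:gauss} applies with $|\Theta|=2^{R'}$ and
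\[
B=R^{-2}\sum_kS_k^2\one_{S_k\ge R'},\qquad V(T)\le8RB .
\]
By \eqref{mom}, $\Eg B\le Cm\min(1,(R/R')^4)$. The block therefore contributes at most $CR'\sqrt{m(R+R')}\min(1,(R/R')^2)$. Summing over dyadic $R'$ gives $CR^{3/2}m^{1/2}$.
\end{proof}

\subsection{Proof of convergence}

We trap $u^n$ between two deterministic controls. Call a continuous non-decreasing function $\vphi:[0,T]\to(0,\rho]$ \emph{admissible} if
\[
\Gamma(t)^2\int_0^t\frac{\vphi^2}{\max(u,\vphi)}\,ds\le\frac{\vphi(t)^2}{4},\qquad t\le T .
\]
For such a $\vphi$, set $u_+=u+\vphi$ and $u_-=\max(u-\vphi,0)$. Since $(\sqrt{u_\pm}-\sqrt u)^2\le\vphi^2/\max(u,\vphi)$, estimate \eqref{resp} gives $|M^{u_\pm}-M^u|\le\vphi/2$. Define
\[
M_n^v=h\sum_k\|Y_k^v\|,\qquad Z=\max_\pm\sup_{t\le T}|M_n^{u_\pm}-\Eg M_n^{u_\pm}|,\qquad \sigma_n=h\Big(\sum_kx_k^{1+\gamma}\Big)^{1/2}.
\]
Then $\sigma_n\ge h$, and $\|Z\|_{L^q}\le C_q\sigma_n$ by Lemma \ref{lem:fluct}.

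\begin{lemma}\label{lem:tube}
Let $\vphi$ be admissible. On the event $\{Z+C_0\eta_n+h<\vphi(0)/2\}$ we have, for all $t\le T$,
\[
|u^n(t)-u(t)|\le\vphi(t),\qquad h\sum_k\sum_{i\ge2}|Y^n_{k,i}(t)-Y^u_{k,i}(t)|\le4\vphi(t).
\]
\end{lemma}

\begin{proof}
Suppose that $|u^n-u|>\vphi-h$ somewhere on $[0,T]$, and let $\tau$ be the infimum of such times. On $(0,\tau]$ the control $u^n(t-)$ lies between $u_-$ and $u_+$, and the nucleation threshold lies between $u_-^2$ and $u_+^2$. By monotonicity,
\[
M_n^{u_-}(\tau)\le\rho-u^n(\tau)\le M_n^{u_+}(\tau).
\]
Using $\rho-u=M^u$ and \eqref{bias}, we get
\[
|u^n(\tau)-u(\tau)|\le\vphi(\tau)/2+Z+C_0\eta_n<\vphi(\tau)-h .
\]
This contradicts right-continuity, and the first bound follows.

Consequently the sizes of each cluster under $u^n$ and under $u$ both lie between its sizes under $u_-$ and $u_+$. If the first two sizes differ, the last two differ by at least $1$. The second quantity in the lemma is thus at most $2(M_n^{u_+}-M_n^{u_-})\le4\vphi$.
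\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LLN}]
By \eqref{BD}, $u'\ge-Cu+\sum_{i\ge2}b_ic_i$ almost everywhere. We distinguish three cases.

\emph{Case 1: $u(0)>0$.} Then $u\ge u_*:=u(0)e^{-CT}$. The function
\begin{equation}\label{phi1}
\vphi(t)=\veps e^{\Lambda t},\qquad \Lambda=1+2\Gamma(T)^2/u_* ,
\end{equation}
is admissible whenever $\veps e^{\Lambda T}\le\rho$.

\emph{Case 2: $u(0)=0$ and $b_j\cin_j>0$ for some $j\ge2$.} Since $c_j'\ge-(\rho a_j+b_j)c_j$, we have $u(t)\ge\theta t$ on $[0,T]$ for some $\theta\in(0,1]$. Take $\vphi(t)^2=\veps(\veps+t)e^{2\Lambda t}$. Then $\max(u,\vphi)\ge\theta(\veps+t)/2$, so
\[
\int_0^t\frac{\vphi^2}{\max(u,\vphi)}\,ds\le\frac2\theta\min\Big(1,\frac1{2\Lambda t}\Big)\vphi(t)^2 .
\]
Because $\Gamma(0+)=0$, we can fix $\Lambda$ so that $\vphi$ is admissible for all small $\veps$.

In Cases 1 and 2, admissible functions can thus be arbitrarily small. The convergence of $\cinn$ in $X$ makes the tails $\sum_{x\ge R_0}x\cinn_x$ small, uniformly in $n$. Hence $h\max_kx_k\to0$, and $\sigma_n^2\le2\rho h\max_kx_k\to0$. So the event in Lemma \ref{lem:tube} has probability tending to $1$. Next, apply Lemma \ref{lem:fluct}(2) to each dyadic range of types. For $R_0\ge2$ a power of $2$, this gives
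\[
\Eg\sup_{t\le T}\Big\|h\sum_k(Y_k^u-\Eg Y^u_k)\Big\|\le CR_0\sqrt h+C\sum_{x\ge R_0}x\cinn_x ,
\]
so the left-hand side tends to $0$. Together with \eqref{bias} and Lemmas \ref{lem:rep} and \ref{lem:tube}, we obtain
\begin{equation}\label{l1}
\sup_{t\le T}\sum_{i\ge1}|c_i^n(t)-c_i(t)|\to0\quad\text{in probability.}
\end{equation}

\emph{Case 3: $u(0)=0$ and $b_j\cin_j=0$ for all $j\ge2$.} A cluster starting in the support of $\cin$ never falls below its initial size. Hence $M^u\ge\rho$, so $u\equiv0$ and $c\equiv\cin$. In the SBD process such clusters initially carry a mass of at least $\rho-\eta_n$. Their total growth and the mass of everything else are thus at most $\eta_n$ at all times. Therefore $\sum_i|c^n_i(t)-\cinn_i|\le4\eta_n$, and \eqref{l1} holds again.

Since $c^n$ and $c$ have the same mass, for every $N$ we have
\[
\|c^n-c\|=2\sum_ii(c_i-c_i^n)_+\le2N\sum_i|c_i^n-c_i|+2\sum_{i>N}ic_i .
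\]
By Dini's theorem, the last sum tends to $0$ as $N\to\infty$, uniformly on $[0,T]$. As $\|c^n-c\|\le2\rho$, \eqref{LLN} follows. It holds for every solution $c$, with $\cinn$ the rounded approximations, so the solution is unique.
\end{proof}

\section{Rate of convergence}

We keep the notation of Section \ref{sec:LLN}. Constants may now also depend on $p,\delta$ and $\bar M$. Put $\veps_n=\eta_n+\sigma_n$, which is bounded. We first estimate the monomers.

\begin{lemma}\label{lem:mono}
Under the assumptions of Theorem \ref{thm:rate}(1), $\big\|\sup_{t\le T}|u^n-u|\big\|_{L^4}\le C\veps_n$.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:tube} with the function \eqref{phi1}. For $\veps>4(C_0\eta_n+h)$ we get
\[
\Pg\Big(\sup_{t\le T}|u^n-u|>\veps e^{\Lambda T}\Big)\le\Pg(Z\ge\veps/4)\le C(\sigma_n/\veps)^5 .
\]
If $\veps e^{\Lambda T}>\rho$, the left-hand side vanishes and the final bound is trivial. It remains to integrate in $\veps$.
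\end{proof}

For $R=1,2,4,\dots$, let $\Kc_R=\{k:R\le x_k<2R\}$ and $m_R=|\Kc_R|$. We compare interacting and independent units one such class at a time.

\begin{lemma}\label{lem:class}
Under the same assumptions,
\[
\Eg\sup_{t\le T}\Big\|\sum_{k\in\Kc_R}(Y^n_k-\Eg Y_k^u)\Big\|\le C\min(Rm_R,R^{3/2}m_R^{1/2})+CRm_R\min(1,R^{\alpha/2}\veps_n).
\]
\end{lemma}

\begin{proof}
Let $P$ be the law of the whole system $(Y_k^n)_k$. Let $P'$ be the law of a modified system in which the units of $\Kc_R$ are driven by $u$. The other units keep their rule, with $u^n$ replaced by its positive part. Under $P'$ the units of $\Kc_R$ are independent.

Only the growth and nucleation rates in $\Kc_R$ differ between the two systems, and $u\ge u_*>0$. Lemma \ref{lem:hell}, the Cauchy--Schwarz inequality, \eqref{mom} and Lemma \ref{lem:mono} give
\[
H(P|P')\le C\,\Eg\Big[\big(h+\sup_t|u^n-u|\big)^2\sum_{k\in\Kc_R}\Big(1+\sup_t\sum_ia_iY^n_{k,i}\Big)\Big]\le C\veps_n^2m_RR^\alpha .
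\]
Relative entropy decreases when we pass to the marginal on $\Kc_R$. Apply Lemma \ref{lem:marton} to that marginal, with the weight $f(Y)=\sup_t\|Y(t)\|$. It couples $(Y_k^n)_{k\in\Kc_R}$ with independent units $(Y'_k)$ driven by $u$ in such a way that
\[
\Eg\sum_{k\in\Kc_R}\sup_t\|Y_k^n-Y'_k\|\le C(m_RR^2)^{1/2}(\veps_n^2m_RR^\alpha)^{1/2}.
\]
The left-hand side is also at most $CRm_R$, by \eqref{mom}. We conclude by applying Lemma \ref{lem:fluct}(2) to $(Y'_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Point 1. Put $z_R=hm_RR^p$, so that $\sum_Rz_R\le C$. Lemmas \ref{lem:rep}, \ref{lem:mono} and \ref{lem:class}, together with \eqref{bias}, bound $\Eg\sup_t\|c^n-c\|$ by a constant times
\[
\veps_n+\sum_R\min\big(z_RR^{1-p},\ \sqrt{hz_R}\,R^{(3-p)/2}\big)+\sum_Rz_RR^{1-p}\min(1,R^{\alpha/2}\veps_n).
\]
Split the first sum at $R_0=n^{1/(p+1)}$. By the Cauchy--Schwarz inequality, it is at most
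\[
Cn^{-1/2}\Big(\sum_{R\le R_0}R^{3-p}\Big)^{1/2}+CR_0^{1-p}\le Cr_p(n).
\]
In the second sum use $\min(1,s)\le s^\kappa$ and $\kappa\alpha/2\le p-1$. This bounds it by $C\veps_n^\kappa$. It remains to check that $\sigma_n^\kappa\le Cr_p(n)$.

If $p\ge1+\gamma$, then $\kappa=1$ and $\sigma_n\le Cn^{-1/2}$. Otherwise $p<2$, and
\[
\sum_kx_k^{1+\gamma}\le\Big(\sum_kx_k^p\Big)^{(1+\gamma)/p}\le Cn^{(1+\gamma)/p}.
\]
Hence $\sigma_n\le Cn^{-s}$ with $s=(2p-1-\gamma)/(2p)$. If $\kappa=1$, it suffices to note that $s\ge(p-1)/p$. If $\kappa<1$, the condition $p\ge\gamma+\alpha/2$ gives
\[
2p-1-\gamma\ge p-1+\frac\alpha2\ge\frac{\alpha p}{p+1},
\]
and so $s\kappa\ge(p-1)/(p+1)$.

Point 2. Start with $n_i$ clusters of size $i\ge2$, the other particles being monomers. With $a\equiv0$ and $b\equiv1$ the clusters are independent and $\Eg c^n=c$. For $i\ge2$, the number of clusters of size $i$ at time $T$ is the sum of a binomial $(n_i,e^{-T})$ variable and an independent one. By Jensen's inequality,
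\[
\Eg\|c^n(T)-c(T)\|\ge C^{-1}h\sum_{i\ge2}i\sqrt{n_i}.
\]
Fix a small $\theta>0$, and let $n_i=0$ except as follows:
\begin{itemize}
\item if $p<3$, $n_i=1$ for $2\le i\le\theta n^{1/(p+1)}$;
\item if $p=3$, $n_i=\lfloor\theta n/(i^4\ln n)\rfloor$ for $i\ge2$;
\item if $p>3$, $n_2=\lfloor\theta n\rfloor$.
\end{itemize}
In each case $\sum_{i\ge2}i^pn_i\le n/2$, and the lower bound is of order $r_p(n)$.
\end{proof}

\section{Non-uniqueness}

We prove Theorem \ref{thm:non}. We add to an equilibrium with $c_1=1$ a sequence of families of larger and larger clusters. Left alone, family $k$ diffuses into a region of strong fragmentation and releases monomers, at a time of order $t_k$. These times decrease to $0$. The monomers released by family $k+1$ push family $k$ away from that region, while those released by family $k+2$ are too few to do so. A delay between entering the region and releasing monomers prevents a family from blocking itself. Hence either the even or the odd families are active.

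\subsection{Rates and initial states}

Since $p-\gamma<\alpha/2$, we can fix an integer $d\ge4$ such that, with $m=2d+1$,
\begin{equation}\label{d}
(p-\gamma)m<\alpha(d-1).
\end{equation}
As $p\ge\alpha$, this implies $\gamma m/\alpha>d+2$. We will choose a large integer $L$, and then a large integer $k_0$ depending on $L$. In this section $C$ depends only on $\alpha,\gamma,p,d$. Set
\begin{gather*}
t_k=L^{-k},\qquad W_k=L^{dk},\qquad N_k=\big\lceil(12L^{mk})^{1/\alpha}\big\rceil,\qquad x_k=N_k+W_k,\\
G_k=\frac{kW_k}{t_k},\qquad \mu_k=\frac{L^{d+1}}{W_k},\qquad \nu_k=\frac{\mu_k}{t_kN_k^\gamma}.
\end{gather*}
For $k\ge k_0$ we have $N_{k+1}\ge8N_k$, $2kW_k\le N_k/4$ and
\begin{equation}\label{par}
12W_k^2\le N_k^\alpha t_k\le24W_k^2,\qquad G_k\le N_k^\alpha,\qquad G_k\le kL^{-k}N_k^\gamma\le(N_k/2)^\gamma .
\end{equation}
Define $a_i=i^\alpha$ and $b_i=i^\alpha+g_i$, where
\[
g_i=\begin{cases}0,&N_k<i\le3N_k\text{ for some }k\ge k_0,\\ G_k,&N_k-2kW_k<i\le N_k\text{ for some }k\ge k_0,\\ i^\gamma,&\text{otherwise.}\end{cases}
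\]
Then $0\le g_i\le i^\gamma$.

The sequence $Q_i=i^{-\alpha}\prod_{j=2}^i(1+g_j/a_j)^{-1}$ satisfies $Q_1=1$ and $J_i(Q)=0$ for all $i$. For a fixed proportion of the $j\in[2,i]$ we have $g_j/a_j=j^{\gamma-\alpha}\ge i^{-1/2}$. Hence $Q_i\le Ce^{-\sqrt i/C}$, and $Q$ is a stationary solution. Let
\[
\cin=Q+\sum_{k\ge k_0}\nu_ke_{x_k}.
\]
We have $\nu_kx_k^p\le CL^{d+1}L^{k((p-\gamma)m/\alpha-(d-1))}$. By \eqref{d}, $\sum_{k\ge k_0}\nu_kx_k^p\le1$ for large $k_0$. Thus $\Mc_p(\cin)\le C$ and $1\le\rho\le C$.

For $\ell\ge k_0$, let $c^{(\ell)}$ be the solution starting from
\[
Q+\sum_{k=k_0}^\ell\nu_ke_{x_k}+\nu_*e_{2N_{\ell+1}},
\]
where $\nu_*$ is chosen to make the mass equal to $\rho$. These initial states converge to $\cin$ in $X$, and their $p$-th moments are bounded. Each has all its moments finite, so Theorem \ref{thm:LLN} applies to it.

\subsection{The cascade}

Fix $\ell$, put $u=c_1^{(\ell)}$ and $w=u-1$, and consider times $t\le T_0:=18t_{k_0-1}$. Let $\xi^k$ and $\xi^*$ be clusters driven by $u$, started from $x_k$ and $2N_{\ell+1}$. The drift of a cluster of size $i$ is $a_iw-\tilde g(i)$, where $\tilde g(i)=g_i+b_2\one_{i=2}$ for $i\ge2$ and $\tilde g(0)=0$. Set
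\[
F_k(t)=\nu_k\int_0^t\Eg\,\tilde g(\xi^k_s)\,ds\qquad(k_0\le k\le\ell).
\]
Define $F_*$ in the same way from $\nu_*$ and $\xi^*$, and put $F_k=0$ for $k>\ell$. The total $F=F_*+\sum_kF_k$ is non-decreasing.

\begin{lemma}\label{lem:wF}
On $[0,T_0]$ we have $\frac12F\le w\le\frac32F\le1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rep}, $w(t)=M^u(0)-M^u(t)$. Consider the part of $M^v$ that comes from $Q$ and from the units of type $1$. The contribution $\rho\,\Eg Y^{1,v}$ of the latter does not depend on $\rho$. Lemma \ref{lem:rep} applied to the stationary solution $Q$ then shows that this part is constant in time when $v\equiv1$. By Proposition \ref{prop:resp}, for $v=u$ it differs from that constant by at most $C(\int_0^tw^2)^{1/2}$.

The added clusters contribute $F(t)+O(\int_0^t|w|)$ to $w(t)$, by \eqref{mom}. Hence
\[
|w(t)-F(t)|\le C\sqrt t\,\sup_{s\le t}|w(s)| .
\]
For $k_0$ large we have $C\sqrt{T_0}\le1/3$. Since $F$ is non-decreasing, $\sup_{s\le t}|w|\le\frac32F(t)$, and so $|w-F|\le F/2$. Finally, $F(t)\le Ct$ by \eqref{mom}.
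\end{proof}

In particular $1\le u\le2$, so a cluster in $(N_k/2,3N_k]$ jumps at rate at most $12N_k$. Comparison with a Poisson process gives, for $t\le T_0$,
\begin{equation}\label{trip}
\Pg\big(\text{at least $N_k/4$ jumps from sizes in $(N_k/2,3N_k]$ by time }t\big)\le(48et)^{N_k/4}\le t^m .
\end{equation}
Let $\tau_k$ be the exit time of $\xi^k$ from $(N_k,3N_k]$, an interval on which $\tilde g=0$. The Markov property at the exit time, \eqref{mom} and \eqref{trip} give
\begin{equation}\label{Fk}
F_k(t)\le C\mu_k\frac t{t_k}\,\Pg(\tau_k\le t),\qquad F_*(t)\le Ct^m .
\end{equation}

\begin{lemma}\label{lem:early}
For $t\le T_0$, the probability that $\xi^k$ leaves $(N_k+W_k/2,\,3N_k]$ by time $t$ is at most $C(t/t_k)^m$. Consequently, for $k_0\le k\le\ell$,
\begin{equation}\label{sums}
F(18t_k)\le C\mu_k,\qquad (F-F_k-F_{k+1})(18t_k)\le C\mu_kL^{-d-2}=\frac C{LW_k}.
\end{equation}
\end{lemma}

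\begin{proof}
We may assume $s=t/t_k<1$. An exit through the top is covered by \eqref{trip}. Since $u\ge1$, for every $\theta>0$ the process
\[
\exp\big(-\theta(\xi^k_t-x_k)-6N_k^\alpha(\cosh\theta-1)t\big)
\]
is a supermartingale up to $\tau_k$. Use \eqref{par} and $\cosh\theta-1\le\theta^2e^\theta/2$. An exit through the bottom then has probability at most
\[
\exp\big(-\theta W_k/2+72\,sW_k^2\theta^2e^\theta\big).
\]
Take $\theta=2m\ln(1/s)/W_k$. As $W_k\ge4m$, we have $e^\theta\le s^{-1/2}$, and the bound is at most $Cs^m$.

Now $\mu_jt_k/t_j=\mu_kL^{(d-1)(k-j)}$. So \eqref{Fk} gives
\[
F_j(18t_k)\le C\mu_kL^{-(d+2)(k-j)}\quad(j<k),\qquad F_j(18t_k)\le C\mu_kL^{-(d-1)(j-k)}\quad(j\ge k),
\]
and $F_*(18t_k)\le CL^{-mk}\le C/(LW_k)$. Summing, and using $2(d-1)\ge d+2$, proves \eqref{sums}.
\end{proof}

Call an index $k\in[k_0,\ell]$ \emph{active} if $F(18t_k)\ge\mu_k/64$, and \emph{blocked} if $\Pg(\tau_k\le18t_{k-1})\le L^{-3}$. By convention $\ell+1$ is blocked.

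\begin{proposition}\label{prop:cascade}
For $L$ large and then $k_0$ large, the following hold for $k_0\le k\le\ell$.
\begin{enumerate}
\item If $k+1$ is blocked, then $k$ is active.
\item If $k<\ell$ and $k+1$ is active, then $k$ is blocked.
\item If $k$ is blocked, then $F(18t_k)\le C\mu_k/L$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the index $k$ from $\xi^k,N_k,W_k,G_k$, and write $\mathcal L$ for the generator of $\xi$.

Point 1. We proceed in three steps.

\emph{Step 1: $w\le1/(2W)$ on $[0,t_k]$.} In the interval $(N-2kW,3N]$ we have $\tilde g\le G$, the drift is at least $-G$, and the jump rate is at most $CN^\alpha$. Since $Gt_k=kW$, an exit through the bottom by time $t_k$ forces the martingale part of $\xi$ below $-kW$. By Doob's inequality and \eqref{par}, this has probability at most $C/k^2$. An exit through the top is covered by \eqref{trip}. Hence
\[
F_k(t_k)\le\mu_k\big(kL^{-k}+Ck^{-2}+Ct_k^m\big)\le\frac1{LW}
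\]
for $k_0$ large. As $k+1$ is blocked, \eqref{Fk} gives $F_{k+1}(t_k)\le C\mu_kL^{1-d}L^{-3}=C/(LW)$. By \eqref{sums} and Lemma \ref{lem:wF}, $w\le C/(LW)\le1/(2W)$ on $[0,t_k]$.

\emph{Step 2: with probability at least $1/16$, $\xi$ hits $N-W$ by time $t_k$.} Let $\tau$ be the exit time from $(N-W,N+3W)$, an interval centred at $x_k$. Put $f(i)=e^{-(i-x_k)/W}$. On this interval $a_i\ge N^\alpha/2$ and $g_i\ge0$. So for $t\le t_k$,
\[
\frac{\mathcal Lf}{f}\ge a_i\Big(\frac1{W^2}-\frac wW\Big)\ge\frac{a_i}{2W^2}\ge\frac3{t_k}.
\]
Thus $e^{-3t/t_k}f(\xi_t)$ is a submartingale up to $\tau\wedge t_k$. Optional stopping gives
\[
1\le e^2\,\Pg(\tau\le t_k,\ \xi_\tau=N-W)+e^{-2}+e^{-1},
\]
and the claim follows.

\emph{Step 3: the cluster then reaches the strongly fragmenting sizes.} On $[0,18t_k]$ we have $w\le CL^{d+1}/W$, by \eqref{sums}. For $N/2<i\le N$ we have $g_i\ge G$ and $a_i\le N^\alpha\le24WG/k$. Hence $g_i-a_iw\ge G/2$ for $k_0$ large. With $\theta=4/W$ and $f(i)=e^{\theta i}$, we get for these $i$
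\[
\frac{\mathcal Lf}{f}=2a_iu(\cosh\theta-1)-(g_i-a_iw)(1-e^{-\theta})\le4N^\alpha\theta^2-\frac{G\theta}4\le-\frac{G\theta}8 .
\]
Condition on the past at time $\tau$, on the event $\{\tau\le t_k,\ \xi_\tau=N-W\}$. The process $\exp\big(\theta(\xi_t-\xi_\tau+G(t-\tau)/8)\big)$ is a supermartingale until $\xi$ leaves $(N/2,N]$ or the time reaches $18t_k$. With probability at least $1-e^{-4}$ it stays below $e^4$, which means that
\[
\xi_t<N-G(t-\tau)/8 .
\]
This excludes an exit through the top. An exit through the bottom has probability at most $T_0^m$, by \eqref{trip}. So, with conditional probability at least $1/2$, we have $N/2<\xi_t<N-2kW$ for all $t\in[17t_k,18t_k]$. For these sizes $g_i=i^\gamma\ge N^\gamma/2$. Therefore $F_k(18t_k)\ge\nu_kt_kN^\gamma/64=\mu_k/64$, and $k$ is active.

Point 2. By Lemma \ref{lem:wF}, on $[18t_{k+1},T_0]$ we have
\[
w\ge w_0:=\mu_{k+1}/128=L/(128W).
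\]
By Lemma \ref{lem:early}, $\xi$ stays in $(N+W/2,3N]$ up to time $18t_{k+1}$, except with probability $CL^{-m}$. After that time, $(1+w_0)^{-\xi_t}$ is a supermartingale up to $\tau_k\wedge T_0$. So $\xi$ then exits at $N$ with probability at most $(1+w_0)^{-W/2}\le e^{-L/512}$. Adding the exit through the top, we obtain
\[
\Pg(\tau_k\le T_0)\le CL^{-m}+e^{-L/512}+T_0^m\le L^{-3}.
\]

Point 3. By \eqref{Fk} and \eqref{sums}, $F(18t_k)\le C\mu_k(L^{-3}+L^{1-d}+L^{-d-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
By downward induction from $\ell+1$, the index $k$ is active when $\ell-k$ is even and blocked when $\ell-k$ is odd. For $L$ large and $k_0\le k\le\ell$, Lemma \ref{lem:wF} gives
\begin{equation}\label{gap}
c_1^{(\ell)}(18t_k)-1\ \begin{cases}\ \ge\mu_k/128,&\ell-k\text{ even},\\ \ \le\mu_k/256,&\ell-k\text{ odd}.\end{cases}
\end{equation}

All rate constants are at most $2i$, so each component $c_i^{(\ell)}$ is Lipschitz in time, uniformly in $\ell$. By Lemma \ref{lem:rep} and \eqref{mom}, for every $T$ there is $C_T$ such that
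\[
\sup_{t\le T}\sum_{i>N}ic_i^{(\ell)}(t)\le C_T\Big(\frac1N+\sum_{x\ge2}x\,c_x^{(\ell)}(0)\min\big(1,\tfrac xN\big)\Big).
\]
The initial states converge in $X$, so this tends to $0$ as $N\to\infty$, uniformly in $\ell$. By the Arzel\`a--Ascoli theorem, there are even $\ell_j\to\infty$ and odd $\ell'_j\to\infty$ such that $c^{(\ell_j)}\to c$ and $c^{(\ell'_j)}\to\tilde c$ in $X$, locally uniformly in time. Each right-hand side in \eqref{BD} is continuous on $X$. Hence $c$ and $\tilde c$ are solutions starting from $\cin$. By \eqref{gap} they differ at every time $18t_k$, $k\ge k_0$. This proves Point 1.

For Point 2, apply Theorem \ref{thm:LLN} to the rounded approximations of $c^{(\ell_j)}(0)$ and $c^{(\ell'_j)}(0)$. There is an increasing sequence $(n_j)$ such that, for $n\ge n_j$, both expected errors in \eqref{LLN} with $T=j$ are at most $1/j$. For $n_j\le n<n_{j+1}$, let $\cinn$ be the first approximation if $n$ is even and the second if $n$ is odd. This sequence has the stated properties.
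\end{proof}

\section{Discussion}

Theorems \ref{thm:LLN} and \ref{thm:non} settle, on the scale of power moments and including the endpoint, when uniqueness and the law of large numbers hold for all rates in the class $\mathrm H(\alpha,\gamma)$. The counterexample needs irregular fragmentation rates and a heavy initial tail. It does not affect the usual power-law coefficients, for which the new information is the rate in Theorem \ref{thm:rate}.

Some finer questions are not answered here. We have not determined whether the critical moment can be weakened by a logarithmic factor. Theorem \ref{thm:rate} assumes $\cin_1>0$. Its rate is optimal over the class of rates and initial states considered, but we do not claim that the exponent $\kappa$ is optimal when $\kappa<1$. Finally, the bound $n^{-1/2}$ for $p>3$ suggests that the central limit theorem of \cite{Sun} extends to unbounded rates.

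\section{Appendix: Three probabilistic tools}

The following statements are variants of classical ones. For probability measures $P,P'$, let $H(P|P')$ be the relative entropy and $d_H^2=\int(\sqrt{dP}-\sqrt{dP'})^2$ the squared Hellinger distance. We have $d_H^2\le H(P|P')$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\int|f|\,d|P-P'|\le d_H\Big(2\int f^2\,d(P+P')\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:hell}
Let $P,P',P''$ be the laws on $[0,t]$ of non-explosive Markov jump processes on a countable set, with the same initial state and with time-dependent rates $\lambda$, $\lambda'$ and $\sqrt{\lambda\lambda'}$. With sums running over the transitions from the current state,
\[
d_H^2(P,P')\le E_{P''}\int_0^t\sum(\sqrt\lambda-\sqrt{\lambda'})^2ds .
\]
If $P$ visits only finitely many states, on which the total rates and $\lambda/\lambda'$ are bounded (with $0/0=0$), then
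\[
H(P|P')\le E_P\int_0^t\sum\frac{(\lambda-\lambda')^2}{\lambda'}\,ds .
\]
\end{lemma}

\begin{proof}
The density of a path is the product of the rates of its jumps times $\exp(-\int\sum\lambda)$. Hence
\[
\sqrt{dP\,dP'}=\exp\Big(-\frac12\int_0^t\sum(\sqrt\lambda-\sqrt{\lambda'})^2ds\Big)\,dP''.
\]
The first bound follows from $d_H^2=2(1-\int\sqrt{dP\,dP'})$ and $1-e^{-s}\le s$. Compensating the jumps in the log-likelihood gives $H(P|P')=E_P\int\sum(\lambda\ln(\lambda/\lambda')-\lambda+\lambda')$. The second bound follows from $\ln s\le s-1$.
\end{proof}

Let $\mathsf g_k$ be independent standard Gaussian variables. Let $f_k$ be independent random functions with independent copies $f'_k$, all independent of $(\mathsf g_k)$. The symmetrisation inequality \cite{LT} states that, for $q\ge1$,
\begin{equation}\label{sym}
\Big\|\sup\Big|\sum_k(f_k-\Eg f_k)\Big|\Big\|_{L^q}\le\sqrt{\tfrac\pi2}\,\Big\|\sup\Big|\sum_k\mathsf g_k(f_k-f'_k)\Big|\Big\|_{L^q}\le\sqrt{2\pi}\,\Big\|\sup\Big|\sum_k\mathsf g_kf_k\Big|\Big\|_{L^q}.
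\end{equation}

\begin{lemma}\label{lem:gauss}
Let $\Theta$ be a finite set. Let $f_k(t,\zeta)$, $\zeta\in\Theta$, be finitely many deterministic step functions of $t\in[0,T]$. Suppose that $\sum_kf_k(t,\zeta)^2\le B$ and
\[
\sum_k(f_k(t,\zeta)-f_k(s,\zeta))^2\le V(t)-V(s),\qquad s\le t,
\]
for a non-decreasing function $V\ge0$. Then for $q\ge1$,
\[
\Big\|\sup_{t,\zeta}\Big|\sum_k\mathsf g_kf_k(t,\zeta)\Big|\Big\|_{L^q}\le C_q\big(V(T)+B\ln(2|\Theta|)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathsf G=\sum_k\mathsf g_kf_k$. Let $\mathsf W$ be a Brownian motion and $\mathsf g'_\zeta$ standard Gaussian variables, all independent. The increments of $\mathsf G$ are no larger in $L^2$ than those of $\mathsf W_{V(t)}+\sqrt{2B}\,\mathsf g'_\zeta$. The Sudakov--Fernique inequality \cite{AT} compares the expected suprema of two such processes, and gives
\[
\Eg\sup\mathsf G\le\sqrt{V(T)}+2\sqrt{B\ln|\Theta|}.
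\]
By symmetry, $\Eg\sup|\mathsf G|\le2\Eg\sup\mathsf G+\sqrt B$. Finally, $\sup|\mathsf G|$ is a $\sqrt B$-Lipschitz function of $(\mathsf g_k)$. By Gaussian concentration \cite{LT}, it is within $C_q\sqrt B$ of its mean in $L^q$.
\end{proof}

The last lemma is a weighted form of Marton's coupling \cite{Marton}.

\begin{lemma}\label{lem:marton}
Let $P$ and $P'=P'_1\otimes\dots\otimes P'_m$ be laws on a product of Polish spaces, and let $f\ge0$ be measurable. There is a coupling $(Y,Y')$ of $P$ and $P'$ such that
\[
\Eg\sum_k\big(f(Y_k)+f(Y'_k)\big)\one_{Y_k\ne Y'_k}\le\Big(2H(P|P')\sum_k\Eg\big[f(Y_k)^2+f(Y'_k)^2\big]\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $P_k$ be the conditional law of $Y_k$ given $Y_1,\dots,Y_{k-1}$ under $P$. Given the earlier pairs, draw $(Y_k,Y'_k)$ from a maximal coupling of $P_k$ and $P'_k$. Then $Y$ has law $P$ and $Y'$ has law $P'$. The conditional expectation of the $k$-th term on the left is $\int f\,d|P_k-P'_k|$. Bound it by \eqref{CS} and $d_H^2\le H$. Then apply the Cauchy--Schwarz inequality and the chain rule $\sum_k\Eg H(P_k|P'_k)=H(P|P')$.
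\end{proof}

\end{document}
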